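# A direct proof of Katsabekis's criterion for generating a toric ideal up to radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I_N\subseteq I_M$ be toric ideals. Katsabekis characterized the binomials $f_1,\dots,f_s\in I_M$ for which $I_M=\operatorname{rad}(I_N+(f_1,\dots,f_s))$, extending a theorem of Eliahou and Villarreal. We give a short proof that treats all fields at once and uses no theory of lattice ideals. Necessity is read off from one minimal polynomial, and sufficiency is an evaluation at one point. The only theorems quoted are Hilbert's basis theorem and the Nullstellensatz.

## 1. The theorem

Let $K$ be any field and $\bar K$ its algebraic closure. Put $p=\operatorname{char}K$ if this is positive, and $p=1$ in characteristic zero. Zero sets $V(\cdot)$ are taken over $\bar K$. Write
$$S=K[x_1,\dots,x_n],\qquad R=K[t_1,\dots,t_l].$$

The *toric ideal* $I_M$ of an integer $m\times n$ matrix $M$ is the kernel of the homomorphism
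$$S\to K[y_1^{\pm1},\dots,y_m^{\pm1}],\qquad x^u\mapsto y^{Mu}.$$
It is prime. A polynomial $\sum c_ux^u$ lies in $I_M$ exactly when its coefficients sum to zero on each fibre of $u\mapsto Mu$. Hence
$$I_M\text{ is spanned by the binomials }x^u-x^v\text{ with }Mu=Mv. \tag{1}$$

Let $N$ be an $l\times n$ matrix of non-negative integers, with columns $b_1,\dots,b_n$, such that $I_N\subseteq I_M$. Define
$$\phi:S\to R,\quad x^u\mapsto t^{Nu},\qquad\qquad \pi:\bar K^l\to\bar K^n,\quad \tau\mapsto(\tau^{b_1},\dots,\tau^{b_n}).$$
Then $\ker\phi=I_N$, and $f(\pi(\tau))=\phi(f)(\tau)$ for all $f\in S$. The hypothesis written $\Gamma(N)=V(I_N)$ in [Ka] is
$$\pi(\bar K^l)=V(I_N). \tag{H}$$

Given $f_1,\dots,f_s\in I_M$, put
$$J=(f_1,\dots,f_s),\qquad \mathfrak a=\phi(I_M)R,\qquad \mathfrak b=(\phi(f_1),\dots,\phi(f_s))\subseteq\mathfrak a .$$
When the $f_j=x^{u_j}-x^{v_j}$ are binomials, define also the subgroups
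$$L=N(\ker_{\mathbb Z}M)\subseteq\mathbb Z^l,\qquad G=\langle Nu_j-Nv_j: 1\le j\le s\rangle\subseteq L .$$

**Theorem 1** ([Ka, Theorem 4.4]). *Assume (H), and let $f_1,\dots,f_s\in I_M$ be binomials. Then $I_M=\operatorname{rad}(I_N+J)$ if and only if both of the following hold:*

*(a) $qL\subseteq G$ for some power $q=p^k$, $k\ge 0$;*

*(b) $\operatorname{rad}(\mathfrak a,t_i)=\operatorname{rad}(\mathfrak b,t_i)$ for $i=1,\dots,l$.*

In characteristic zero, (a) says that $L=G$. The companion statement for arbitrary polynomials falls out of the same proof.

**Theorem 2** ([Ka, Theorem 3.1]). *Assume (H), and let $f_1,\dots,f_s\in I_M$ be arbitrary. Then $I_M=\operatorname{rad}(I_N+J)$ if and only if $\operatorname{rad}\mathfrak a=\operatorname{rad}\mathfrak b$.*

## 2. Earlier proofs and what is new

When $N$ is the identity matrix, Theorem 1 is due to Eliahou and Villarreal [EV, Theorem 2.5]. They work with Eliahou's decomposition of a polynomial into "simple components" modulo $G$; see the account in [LV, §2].

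Eto [Et] extended their criterion to lattice ideals. Katsabekis, Morales and Thoma [KMT, Theorem 3.5] gave a version for positive lattices, with one lattice condition for each face of the associated cone. Their proof obtains these conditions from Eisenbud and Sturmfels's description of radicals of lattice ideals [ES].

The only proof of Theorem 1 in full generality that I know of is the original one [Ka]. It has four stages:

1. Transfer the problem to $R$ by Theorem 2.
2. Identify the saturations of $\mathfrak a$ and $\mathfrak b$ by $t_1\cdots t_l$ with the lattice ideals of $L$ and $G$ (see [Ka, Lemma 4.1]).
3. Determine when these lattice ideals have the same radical [Ka, Proposition 4.2]. This treats the two kinds of characteristic separately and rests on the structure theorem [ES, Corollary 2.2].
4. Reassemble the radicals using the decomposition formula [ES, Lemma 3.2].

**What is new here is the proof.** It uses no saturations, lattice ideals, simple components or decompositions of radicals. The substantial imported step, stage 3, is replaced by an elementary observation: if $X^d-1$ divides a power of $X-1$ in $K[X]$, then $d$ is a power of $p$. Neither Theorem 2 nor the Eliahou–Villarreal theorem is assumed, and both are obtained along the way. The proof also gives an explicit and sharp value of $q$ in (a).

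The ingredients are classical. The distinction between the torus and the coordinate hyperplanes is built into the statement and occurs in the earlier proofs. Mapping to a group algebra is a ring-theoretic form of Eliahou's idea of grouping monomials modulo $G$. Nilpotents in commutative group algebras are well understood [Gi, §9], and we prove the little that we need.

We use the Nullstellensatz in this form: if $I\subseteq S$ is an ideal and $f\in S$ vanishes on $V(I)\subseteq\bar K^n$, then $f\in\operatorname{rad}I$.

## 3. The proof

### Necessity in Theorem 1

Suppose that $I_M=\operatorname{rad}(I_N+J)$. Since $I_M$ is finitely generated, $I_M^{\,r}\subseteq I_N+J$ for some $r\geq1$. Applying $\phi$ gives
$$\mathfrak a^r\subseteq\mathfrak b\subseteq\mathfrak a, \tag{2}$$
and (b) follows.

For (a), consider the group algebra $K[\mathbb Z^l/G]$. Its basis consists of the cosets $[\lambda]=\lambda+G$, with product $[\lambda][\mu]=[\lambda+\mu]$. The homomorphism
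$$S\to K[\mathbb Z^l/G],\qquad x^u\mapsto[Nu],$$
kills $I_N$ because it factors through $\phi$, and kills $J$ by the definition of $G$. So it kills $I_M^{\,r}$.

Let $\lambda\in L$, and write $\lambda=Nu-Nv$ with $u,v\in\mathbb N^n$ and $Mu=Mv$. Then $x^u-x^v\in I_M$, so $([Nu]-[Nv])^r=0$. Since $[Nv]$ is a unit,
$$([\lambda]-1)^r=0 .$$
This is a nontrivial linear relation among the basis elements $[0],[\lambda],\dots,[r\lambda]$, so two of them coincide. Thus $\lambda$ has finite order $d\le r$ modulo $G$.

The elements $[0],[\lambda],\dots,[(d-1)\lambda]$ are distinct, hence linearly independent. The minimal polynomial of $[\lambda]$ is therefore $X^d-1$, and so
$$X^d-1\ \text{ divides }\ (X-1)^r\ \text{ in }K[X].$$
If a prime number $c$ divides $d$, then $1+X+\dots+X^{c-1}$ is a nonconstant divisor of $(X-1)^r$. It vanishes at $X=1$, which means that $c=0$ in $K$. Hence $d$ is a power of $p$.

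This proves (a), with $q$ the largest power of $p$ not exceeding $r$.

### Sufficiency in Theorem 1

Assume (a) and (b). The ideal $I_M$ is prime and contains $I_N+J$. By (1) and the Nullstellensatz, it suffices to show that each $f=x^u-x^v$ with $Mu=Mv$ vanishes at each point $\xi\in V(I_N+J)$.

By (H), write $\xi=\pi(\tau)$. Then $\mathfrak b$ vanishes at $\tau$, since $\phi(f_j)(\tau)=f_j(\xi)=0$.

*Suppose that some $\tau_i$ is zero.* The ideal $(\mathfrak b,t_i)$ vanishes at $\tau$, and by (b) its radical contains $\phi(f)$. So $f(\xi)=\phi(f)(\tau)=0$.

*Suppose that no $\tau_i$ is zero.* The homomorphism $\mathbb Z^l\to\bar K^*$, $\mu\mapsto\tau^\mu$, is trivial on $G$, because $\tau^{Nu_j}=\tau^{Nv_j}$ for every $j$. For $\lambda=Nu-Nv\in L$, condition (a) gives
$$(\tau^\lambda-1)^q=\tau^{q\lambda}-1=0 .$$
So $f(\xi)=\tau^{Nv}(\tau^\lambda-1)=0$. ∎

### Proof of Theorem 2

Necessity is (2), whose proof did not use that the $f_j$ are binomials. Conversely, suppose that $\operatorname{rad}\mathfrak a=\operatorname{rad}\mathfrak b$, and write $\xi\in V(I_N+J)$ as $\pi(\tau)$. Then $\mathfrak b$ vanishes at $\tau$, hence so does $\mathfrak a$. Thus $I_M$ vanishes at $\xi$, and the Nullstellensatz finishes the proof. ∎

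**Remark.** The necessity argument did not use (H). It shows that if $I_M^{\,r}\subseteq I_N+J$, then the exponent of $L/G$ is a power of $p$ and is at most $r$. This bound is attained for every power $q$ of $p$. Take $N$ to be the $2\times2$ identity matrix, $M=(1\ \ 1)$ and $J=(x_1^q-x_2^q)$. Then $I_M^{\,q}=J$ and $L/G\cong\mathbb Z/q\mathbb Z$.

## 4. Supplement: the curves $(t^4,t^6,t^a,t^b)$

The application highlighted in [Ka] can also be made self-contained. This section is independent of Section 3.

The proof in [Ka] treats most pairs $(a,b)$ through symmetric semigroups and Bresinsky's theorem on Gorenstein monomial curves. We write down equations instead. In the remaining case the equations are Katsabekis's, and we verify them by substitution.

**Theorem 3** ([Ka, Theorem 6.3]). *For all positive integers $a,b$, the toric ideal of $(4,6,a,b)$ is the radical of an ideal generated by three polynomials.*

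*Proof.* Since $\bar K$ is infinite, this toric ideal consists of the polynomials in $K[x,y,z,w]$ that vanish on
$$C=\{(t^4,t^6,t^a,t^b):t\in\bar K\}.$$
By the Nullstellensatz, it suffices to cut out $C$ by three equations over $K$. We may assume that $a\le b$.

For $a=1$, use $x=z^4$, $y=z^6$ and $w=z^b$. For $a=2$, use $x=z^2$ and $y=z^3$, together with $w=z^{b/2}$ if $b$ is even or $w^2=z^b$ if $b$ is odd.

Now let $a\ge3$. The first equation is $y^2=x^3$, whose solutions are $(x,y)=(\sigma^2,\sigma^3)$. For each integer $j\ge0$ with $j\ne1$, fix a monomial $m_j(x,y)$ such that $m_j(\sigma^2,\sigma^3)=\sigma^j$ identically. In all but one case, the other two equations are as follows.

| Case | Second equation | Third equation |
|---|---|---|
| $a,b$ even | $z=m_{a/2}$ | $w=m_{b/2}$ |
| $a$ even, $b$ odd | $z=m_{a/2}$ | $w^2=m_b$ |
| $a$ odd, $b$ even | $z^2=m_a$ | $w=m_{b/2}$ |
| $a,b$ odd, $b\ne a+2$ | $z^2=m_a$ | $w=m_{(b-a)/2}\,z$ |

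In each row, the equations say exactly that $(z,w)=(t^a,t^b)$ for some square root $t$ of $\sigma$.

It remains to treat odd $a$ with $b=a+2$. Put $e=a+1$, so that $e$ is even and $a+b=2e$. Take $zw=m_e$ as the second equation. The common solutions of the first two equations are the points
$$(x,y,z,w)=(\alpha^2\beta^2,\ \alpha^3\beta^3,\ \alpha^e,\ \beta^e),\qquad\alpha,\beta\in\bar K. \tag{3}$$
Indeed, these points are solutions. Conversely, if $z\ne0$, choose $\alpha$ with $\alpha^e=z$ and put $\beta=\sigma/\alpha$. If $z=0$, then $\sigma=0$; take $\alpha=0$ and any $\beta$ with $\beta^e=w$.

The third equation is $F=0$, where
$$F=\sum_{i=0}^{e/2}(-1)^i\binom ei m_{ai}\,z^{b-2i}+\sum_{i=e/2+1}^{e}(-1)^i\binom ei m_{b(e-i)}\,w^{2i-b}.$$
Because $a+b=2e$, substituting (3) turns the monomial with index $i$, in either sum, into $\alpha^{b(e-i)}\beta^{ai}$. Hence $F$ becomes $(\alpha^b-\beta^a)^e$.

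Since $\gcd(a,b)=1$, this vanishes exactly when $(\alpha,\beta)=(\rho^a,\rho^b)$ for some $\rho\in\bar K$. The point (3) is then $(t^4,t^6,t^a,t^b)$ with $t=\rho^e$, and every $t\in\bar K$ arises in this way. ∎
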